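\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{lem*}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{claim}{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A short proof of rigidity for zeros of\\ Gaussian entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kiro and Nishry proved that the zero set of a Gaussian entire function with a Hayman-admissible kernel is rigid, to a level given by the growth of the kernel, and is fully rigid when the growth is fast enough. This note gives a short proof of their theorem. We bound the variance of a smooth linear statistic by the largest atom of a probability distribution on the integers. Each atom is the integral of a log-concave function of one variable, and is estimated by its height times its width. The proof also shows that the statement on full rigidity holds without admissibility.
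\end{abstract}

\section{Introduction}

Let $\xi_0,\xi_1,\dots$ be independent standard complex Gaussians. Let $a_n\ge0$ satisfy $a_n^{1/n}\to0$, with $a_n>0$ for infinitely many $n$. The series
\[
f(z)=\sum_{n\ge0}\xi_na_nz^n
\]
converges in the whole plane almost surely (a.s.), and is called a \emph{Gaussian entire function}. Its covariance kernel is
\[
\E\bigl[f(z)\overline{f(w)}\bigr]=G(z\overline w),\qquad G(z)=\sum_{n\ge0}a_n^2z^n .
\]
We write $\cZ_f$ for the zeros of $f$, counted with multiplicity. A general reference is the book \cite{HKPV}.

For $G(z)=e^z$, Ghosh and Peres \cite{GP} discovered that the zeros outside a bounded open set determine the number and the sum of the zeros inside it. Ghosh and Krishnapur \cite{GK} showed that for $a_n^2=(n!)^{-\alpha}$ the power sums of all orders up to $1/\alpha$ are determined. Kiro and Nishry \cite{KN} treated general admissible kernels, and found zero sets for which the outside points determine the inside points completely. Stealthy stationary processes also have this last property, by a theorem of Ghosh and Lebowitz \cite{GL}. Our aim is a simpler proof of the theorem of Kiro and Nishry.

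\subsection{Admissible kernel functions}

For $r>0$ set $a(r)=rG'(r)/G(r)$ and $b(r)=ra'(r)$, so that
\begin{equation}\label{eq:b}
b(e^t)=\frac{\mathrm d^2}{\mathrm dt^2}\log G(e^t).
\end{equation}
Following Hayman \cite{Hay}, we call $G$ \emph{admissible} if $b(r)\to\infty$ and, for some function $\delta(r)\in(0,\pi)$,
\begin{equation}\label{eq:adm}
\frac{G(re^{i\theta})}{G(r)}=
\begin{cases}
(1+o(1))\exp\bigl(i\theta a(r)-\tfrac12\theta^2b(r)\bigr), & |\theta|\le\delta(r),\\[2pt]
o\bigl(b(r)^{-1/2}\bigr), & \delta(r)\le|\theta|\le\pi,
\end{cases}
\end{equation}
uniformly in $\theta$ as $r\to\infty$.

\subsection{Rigidity of the zero set}

\begin{defn}
Let $N\in\{1,2,\dots,\infty\}$. A point process $\cZ$ in $\C$ is \emph{rigid of level $N$} if, whenever $D\subset\C$ is bounded and open and $0\le k<N$ is an integer, there is a measurable function $S_k$ such that
\[
\sum_{z\in\cZ\cap D}z^k=S_k(\cZ\setminus D)\qquad\text{a.s.}
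\]
For $N=\infty$ the process is called \emph{fully rigid}.
\end{defn}

By Newton's identities, a finite configuration can be recovered from its power sums. Full rigidity therefore means that $\cZ\setminus D$ determines $\cZ\cap D$.

\begin{thm}[Kiro and Nishry {\cite[Theorem 1]{KN}}]\label{thm:main}
Suppose that $G$ is admissible and that
\[
B:=\liminf_{r\to\infty}\frac{\log b(r)}{\log r}>0 .
\]
Then $\cZ_f$ is rigid of level $\lceil B\rceil$. If $B=\infty$, then $\cZ_f$ is fully rigid.
\end{thm}

Here $\lceil B\rceil$ is the least integer $\ge B$ (cf.\ \cite[Remark 2]{KN}). In both cases, then, the assertion is that the $k$-th power sum is determined for every integer $0\le k<B$.

\begin{rem}[Comparison with the original proof]
The proof in \cite{KN} uses a two-parameter logarithmic cutoff. It estimates the normalized kernel $J(z,w)$ off the diagonal, in the angular and in the radial direction. This leads to a double integral over an unbounded region, which is split into parts that are bounded separately. We use the dilates of one arbitrary cutoff, and we never estimate $J(z,w)$. Instead we observe that the average of $|J|^2$ over pairs of points in an annulus is exactly $\sum q_n^2$, where $(q_n)$ is a probability distribution. It is thus at most $\sup q_n$, and only a one-variable estimate remains. This reduction, together with Claim~\ref{clm:q}, is the contribution of the present note.
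\end{rem}

\begin{rem}[Borrowed ideas]
Deducing rigidity from linear statistics of small variance is the method of \cite[Theorem 6.1]{GP}. Computing the variance from the covariance of $\log|f|$ is standard; see \cite{ST} and \cite[\S3.5]{HKPV}. For their kernels, Ghosh and Krishnapur \cite{GK} dilate a fixed test function and integrate out the angles by expanding the kernel in a series, as we do. They then pass to a double integral over the radii. Sums of squares of our type are familiar from radial determinantal processes; see \cite{Kos} and \cite[\S4.7]{HKPV}. The weights $p_n$ below are those of Rosenbloom \cite{Ros}, and they also appear in \cite{KN2}. The bound \eqref{eq:height} is a weak form of Hayman's local limit theorem \cite{Hay}. The convexity expressed by \eqref{eq:b} also underlies \cite[Claim 2]{KN}.
\end{rem}

Section~\ref{sec:proof} contains the entire proof. Section~\ref{sec:ex} records three variants of the theorem, with examples.

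\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We quote one textbook fact, about a pair of Gaussian variables.

\begin{lem*}[{\cite[Lemma 3.5.2]{HKPV}}]
Let $\zeta,\zeta'$ be jointly complex Gaussian, each of them standard, and let $J=\E\bigl[\zeta\overline{\zeta'}\bigr]$. Then
\[
\Cov\bigl(\log|\zeta|,\log|\zeta'|\bigr)=\frac14\sum_{j\ge1}\frac{|J|^{2j}}{j^2}.
\]
In particular, this covariance lies between $0$ and $|J|^2$.
\end{lem*}

Fix an integer $k\ge0$. The letter $C$ denotes constants that do not depend on the scale $L$ introduced below. For a complex random variable $X$ we write $\Var(X)=\E|X-\E X|^2$.

\subsection{The test function}

Take any smooth function $\Phi$ that equals $z^k$ for $|z|\le1$ and vanishes for $|z|^2\ge e$. For $L\ge1$ put $\Phi_L(z)=L^k\Phi(z/L)$, so that $\Phi_L(z)=z^k$ for $|z|\le L$. Since $\frac1{2\pi}\Delta\log|f|$ is the counting measure of the zeros,
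\begin{equation}\label{eq:X}
X_L:=\sum_{z\in\cZ_f}\Phi_L(z)=\frac1{2\pi}\int_\C\Delta\Phi_L\,\log|f|\dd m,
\end{equation}
where $m$ is area measure. We use the coordinates $z=e^{t/2+i\theta}$, in which $\mathrm dm=\frac12e^t\dd t\dd\theta$. As $z^k$ is harmonic, $\Delta\Phi_L(z)=L^{k-2}(\Delta\Phi)(z/L)$ vanishes unless $t$ lies in the unit interval $I_L=[\log L^2,\,\log L^2+1]$. Hence
\begin{equation}\label{eq:lap}
|\Delta\Phi_L|\dd m\le CL^k\,\mathbf 1_{I_L}(t)\dd t\dd\theta .
\end{equation}

\subsection{The variance and a sum of squares}\label{sec:var}

Define
\[
p_n(t)=\frac{a_n^2e^{nt}}{G(e^t)},\qquad q_n=\int_{I_L}p_n(t)\dd t .
\]
Then $\sum_np_n(t)=1$ for every $t$, and so $\sum_nq_n=1$. The normalized function
\[
\widehat f(z)=\frac{f(z)}{\sqrt{G(|z|^2)}}=\sum_{n\ge0}\xi_n\sqrt{p_n(t)}\,e^{in\theta}
\]
is a standard complex Gaussian at each $z\ne0$. For $w=e^{s/2+i\phi}$ we have
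\[
J(z,w):=\E\bigl[\widehat f(z)\overline{\widehat f(w)}\bigr]=\sum_{n\ge0}\sqrt{p_n(t)p_n(s)}\,e^{in(\theta-\phi)} .
\]
The difference $\log|f|-\log|\widehat f|$ is deterministic, and the second moment of $\log|\widehat f(z)|$ is a finite constant. We may therefore compute the variance of \eqref{eq:X} by Fubini's theorem. Using the lemma and \eqref{eq:lap}, and then Parseval's identity, we get
\begin{align*}
\Var(X_L)&=\frac1{4\pi^2}\iint\Delta\Phi_L(z)\overline{\Delta\Phi_L(w)}\,
\Cov\bigl(\log|\widehat f(z)|,\log|\widehat f(w)|\bigr)\dd m(z)\dd m(w)\\
&\le CL^{2k}\int_{I_L}\int_{I_L}\left(\frac1{4\pi^2}\int_{-\pi}^{\pi}\int_{-\pi}^{\pi}|J(z,w)|^2\dd\theta\dd\phi\right)\mathrm dt\dd s\\
&=CL^{2k}\int_{I_L}\int_{I_L}\sum_np_n(t)p_n(s)\dd t\dd s .
\end{align*}
The variables separate in each term. Since $\sum_nq_n=1$, it follows that
\begin{equation}\label{eq:var}
\Var(X_L)\le CL^{2k}\sum_nq_n^2\le CL^{2k}\sup_nq_n .
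\end{equation}

\subsection{Bounding the weights $q_n$}

Let $\beta_L=\min_{t\in I_L}b(e^t)$.

\begin{claim}\label{clm:q}
If $G$ is admissible and $L$ is large, then $q_n\le\sqrt{2\pi}/\beta_L$ for all $n$.
\end{claim}

\begin{proof}
We may assume $a_n>0$. By \eqref{eq:b}, the function $h=\log p_n$ satisfies $h''(t)=-b(e^t)\le-\beta_L$ on $I_L$. Let $t_n$ be the point of $I_L$ where $h$ is largest. Then $h'(t_n)(t-t_n)\le0$ for $t\in I_L$, also when $t_n$ is an endpoint. Taylor's formula gives $p_n(t)\le p_n(t_n)e^{-\beta_L(t-t_n)^2/2}$ on $I_L$, and therefore
\begin{equation}\label{eq:width}
q_n\le p_n(t_n)\sqrt{2\pi/\beta_L}.
\end{equation}
On the other hand, Cauchy's formula for $a_n^2$ and \eqref{eq:adm} give, with $r=e^t$,
\begin{equation}\label{eq:height}
p_n(t)\le\frac1{2\pi}\int_{-\pi}^{\pi}\frac{|G(re^{i\theta})|}{G(r)}\dd\theta
\le\frac{1+o(1)}{\sqrt{2\pi b(r)}},
\end{equation}
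where the $o(1)$ does not depend on $n$. So for large $L$ we have $p_n(t_n)\le\beta_L^{-1/2}$ for all $n$, and the claim follows from \eqref{eq:width}.
\end{proof}

\subsection{Finishing the proof}\label{sec:finish}

Let $k<B$, and choose a number $B_0$ with $k<B_0<B$. For large $L$ we have $\beta_L\ge L^{2B_0}$, so \eqref{eq:var} and Claim~\ref{clm:q} yield
\[
\Var(X_L)\le CL^{2k}/\beta_L\le CL^{-2(B_0-k)} .
\]
These variances are summable along $L=2^j$, and hence $X_{2^j}-\E X_{2^j}\to0$ a.s. If $D$ is a bounded open set, then $\Phi_{2^j}(z)=z^k$ on $D$ for large $j$. Consequently
\[
\sum_{z\in\cZ_f\cap D}z^k=\lim_{j\to\infty}\Bigl(\E X_{2^j}-\sum_{z\in\cZ_f\setminus D}\Phi_{2^j}(z)\Bigr)\qquad\text{a.s.}
\]
The right-hand side, taken to be $0$ when the limit does not exist, is a measurable function of $\cZ_f\setminus D$. This proves Theorem~\ref{thm:main}, for finite and for infinite $B$.\qed

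\section{Variants and examples}\label{sec:ex}

\subsection{Kernels that are not admissible}

Admissibility was used only in \eqref{eq:height}. For an arbitrary kernel with $B>0$ we can use $p_n\le1$ in its place. Then \eqref{eq:var} and \eqref{eq:width} give $\Var(X_L)\le CL^{2k}\beta_L^{-1/2}$, and the argument of Section~\ref{sec:finish} applies whenever $2k<B$. Thus \emph{for every Gaussian entire function with $B>0$ the zero set is rigid of level $\lceil B/2\rceil$, and it is fully rigid if $B=\infty$.}

For example, let $G=e^H$, where $H(z)=\sum h_nz^n$ is any transcendental entire function with $h_n\ge0$. Then $b(r)=\sum n^2h_nr^n$ grows faster than every power of $r$, so $\cZ_f$ is fully rigid. The choice $H(z)=e^z$ gives the double exponential kernel of \cite{KN}. If $H$ is even, then $G(-r)=G(r)$, and $G$ is not admissible.

\subsection{A weaker form of admissibility}

Kiro and Nishry note \cite[Remark 3]{KN} that $o(b(r)^{-1/4})$ suffices in the second line of \eqref{eq:adm}. This also follows from \eqref{eq:var} and \eqref{eq:width}. By log-concavity, $p_n(t_n)p_n(t)\le p_n\bigl(\frac{t_n+t}2\bigr)^2$. Integrating over $I_L$ gives $p_n(t_n)q_n\le2\int_{I_L}p_n^2$. Hence, by \eqref{eq:width}, Parseval's identity and the weaker hypothesis,
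\[
\sum_nq_n^2\le\frac C{\sqrt{\beta_L}}\int_{I_L}\sum_np_n(t)^2\dd t
=\frac C{\sqrt{\beta_L}}\int_{I_L}\frac1{2\pi}\int_{-\pi}^{\pi}\frac{|G(e^{t+i\theta})|^2}{G(e^t)^2}\dd\theta\dd t\le\frac C{\beta_L}.
\]
The rest of the proof is unchanged.

\subsection{The endpoint, and the Mittag-Leffler kernels}

\emph{Let $G$ be admissible, and suppose that $b(r)\ge cr^k$ for large $r$, where $c>0$ and $k\ge1$ is an integer. Then $\cZ_f$ is rigid of level $k+1$.}

Theorem~\ref{thm:main} covers the power sums of order less than $k$. For order $k$ we average over distant scales, an idea taken from \cite{GP}. By \eqref{eq:var} and Claim~\ref{clm:q}, $\Var(X_L)$ stays bounded as $L\to\infty$. Let $M\ge1$ be so large that $b\ge1$ on $[M^2,\infty)$. For $a_n>0$ the function $\log p_n(t)+t^2/2$ is concave on $[\log M^2,\infty)$. So for $s,t$ in this range
\[
\sum_np_n(t)p_n(s)\le e^{-(t-s)^2/4}\sum_np_n\Bigl(\frac{t+s}2\Bigr)^2\le e^{-(t-s)^2/4}.
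\]
The computation of Section~\ref{sec:var}, made with the two scales $L$ and $M$, now gives
\[
|\Cov(X_L,X_M)|\le CL^kM^k\int_{I_L}\int_{I_M}e^{-(t-s)^2/4}\dd s\dd t\xrightarrow[L\to\infty]{}0 .
\]
We can therefore choose large scales $L_1<L_2<\cdots$ such that $D\subset\{|z|\le L_1\}$ and $|\Cov(X_{L_i},X_{L_j})|\le2^{-j}$ for $i<j$. The test function $\frac1N\sum_{j\le N}\Phi_{L_j}$ equals $z^k$ on $D$, and its sum over $\cZ_f$ has variance $O(1/N)$. We conclude as in Section~\ref{sec:finish}, with $N$ running through the powers of $2$.

The kernel $G(z)=\sum_nz^n/\Gamma(1+n/\alpha)$, $\alpha>0$, is admissible with $b(r)\sim\alpha^2r^\alpha$; see \cite[\S3.1]{KN}. Its zero set is thus rigid of level $\lfloor\alpha\rfloor+1$, as indicated there. For $\alpha=1$ we recover the rigidity theorem of Ghosh and Peres.

\end{document}
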